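\documentclass[11pt]{article}

\usepackage[T1]{fontenc}
\usepackage{mathtools,amsthm,amssymb,mathrsfs}
\usepackage{hyperref}
\usepackage[margin=2.5cm]{geometry}

\newtheorem{theo}{Theorem}[section]
\newtheorem{cor}[theo]{Corollary}
\newtheorem{lem}[theo]{Lemma}
\numberwithin{equation}{section}

\newcommand{\tr}{\operatorname{Tr}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\Ea}{\mathcal{E}}
\newcommand{\Ia}{\mathcal{I}}
\newcommand{\Wa}{\mathcal{W}}
\newcommand{\hh}{\mathfrak{h}}

\begin{document}

\title{On the Lyapunov spectrum of matrix-valued Riccati diffusions\\ and the critical inflation of ensemble Kalman-Bucy filters}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We study the matrix-valued Riccati diffusion satisfied by the sample covariance of the ensemble Kalman-Bucy filter with perturbed observations, for a linear signal without model noise. The ensemble size is arbitrary, the coefficients may depend on time, and the signal may be unstable and partially observed. We compute the almost sure exponential rate of every eigenvalue of the sample covariance from the Lyapunov exponents of the signal. Unlike the Kalman-Bucy covariance, it can collapse in unstable directions. As a consequence, a filter with $N+1$ members has an exact critical rate of multiplicative inflation: the sum of the positive Lyapunov exponents divided by $N+1$. Above this rate the filter is exponentially stable as soon as $N$ is at least the number of non-negative exponents. Below it, for any signal with a non-positive exponent, the error exceeds the ensemble spread by an exponentially growing factor, whose rate we identify. We also give a feedback rule that stabilises the filter with an average inflation arbitrarily close to the critical one, and under which the inverse covariance is an explicit Wishart process.
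\end{abstract}

{\footnotesize
\setcounter{tocdepth}{2}
\tableofcontents
}

\section{Introduction}

We begin with some matrix notation. The transpose, trace and Moore-Penrose inverse of a matrix $P$ are written $P'$, $\tr(P)$ and $P^\dagger$, and $P_{\rm sym}=(P+P')/2$. Symmetric matrices carry the usual partial order, and their eigenvalues are listed as $\lambda_1(P)\geq\lambda_2(P)\geq\ldots$ If $P\geq0$, then $P^{1/2}$ is its non-negative square root. The Euclidean norm is $|\cdot|$ and the spectral norm is $\|\cdot\|$. For a real number $x$ we put $x_+=\max(x,0)$.

\subsection{Description of the Model}

Let $A_t\in\RR^{r\times r}$ and $H_t\in\RR^{d\times r}$ be bounded measurable functions of time, and put $S_t=H_t'H_t$. Given an inflation rate $\rho\geq0$, define the Riccati drift
$$
\Theta_t(P):=(A_t+\rho I)P+P(A_t+\rho I)'-PS_tP .
$$
For any real $N>0$ we consider the diffusion on non-negative definite matrices
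\begin{equation}\label{ric}
dQ_t=\Theta_t(Q_t)\,dt+\epsilon\left[Q_t^{1/2}\,d\Wa_t\,H_tQ_t\right]_{\rm sym},\qquad \epsilon=2/\sqrt N,
\end{equation}
where $\Wa_t$ is an $(r\times d)$ Brownian matrix. For constant coefficients this has the law of the Riccati diffusion of Bishop and Del Moral \cite{BD} with parameters $(\kappa,\varpi,R)=(1,0,0)$ and drift matrix $A+\rho I$. We write $\phi_t(Q_0)$ for the solution when $\epsilon=0$.

The transition matrices of the signal and of the filter error are defined by
$$
\partial_t\Phi_{s,t}=A_t\,\Phi_{s,t},\qquad \partial_t\Ea_{s,t}=(A_t-Q_tS_t)\,\Ea_{s,t},\qquad \Phi_{s,s}=\Ea_{s,s}=I .
$$
The first index is dropped when $s=0$. We use two conditions.

\begin{itemize}
\item[(L)] \emph{Lyapunov regularity.} There are a basis $v_1,\ldots,v_r$ of $\RR^r$ and exponents $a_1\geq\ldots\geq a_r$ such that $t^{-1}\log|\Phi_tv_i|\to a_i$ and $t^{-1}\log\det\Phi_t\to\sum_i a_i$.
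\item[(D)] \emph{Detectability.} The deterministic flow satisfies $\limsup_{t\to\infty}t^{-1}\log\|\phi_t(I)\|\leq0$.
\end{itemize}

For constant coefficients, (L) holds and the $a_i$ are the real parts of the eigenvalues of $A$. Condition (D) then holds whenever $(A+\rho I,H)$ is detectable. Both conditions also hold almost surely, for every $\rho$ and with deterministic exponents, in the following setting (Lemma~\ref{lem-stat}).

\begin{itemize}
\item[(S)] The process $(A_t,H_t)_{t\in\RR}$ is bounded, stationary, ergodic, and independent of all noises and initial data. For some $T$, the Gramian $\int_0^T\Phi_u'S_u\Phi_u\,du$ is invertible with positive probability.
\end{itemize}

The main example of (S) is the linearisation of a chaotic flow along a typical trajectory.

\subsection{Background and Motivation}

Matrix Riccati diffusions appear in the work of Del Moral and Tugaut \cite{DT} as the evolution equations of ensemble covariances. Bishop and Del Moral \cite{BD} proved time-uniform moment and fluctuation estimates for unstable signals when $S$ is invertible. They also proved ergodicity when the model noise $R$ is invertible and $\epsilon$ is small. For the semigroup $\Ea_{s,t}$ they obtained contraction with high probability, or on long finite horizons, under a logarithmic norm condition, and they estimated its determinant. Sharp results at a fixed noise level are available for scalar signals \cite{BDKR}; see also the review \cite{BDrev}.

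More recent long-time results concern the multivariate filter in discrete time \cite{DNR}, the mean-field filter \cite{HPS}, and square root filters with localisation \cite{CSW}. The question addressed here is different: for a given model and a given ensemble size, where exactly is stability lost?

\subsubsection{Ensemble Kalman-Bucy-Type Filters}

Signals without model noise are the standard test case in geophysical data assimilation. For such signals the covariance of the Kalman filter collapses onto the Lyapunov directions with non-negative exponents \cite{GGACJ,BGACGJ}. The same holds for deterministic square root ensemble filters in linear models \cite{BC}; see \cite{GH} for hyperbolic nonlinear systems. This is the basis of the rule that the ensemble needs one more member than the number of non-negative exponents.

The filter with perturbed observations \cite{BLE} is random even in a linear model without noise. One-step expansions show that it loses variance at order $1/N$ \cite{FB,SB}, and its collapse in chaotic models has been studied numerically \cite{NMEA}. The usual remedy is multiplicative inflation \cite{AA}, with a rate tuned by experiment. We know of no earlier exact description of the directions this filter retains, or of the inflation it needs.

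\subsection{General Statements of the Main Results}

Let $Q_0$ have rank $n$. For a filter with $N+1$ members, $n=\min(N,r)$. All our results are expressed through the unique solution $\theta\geq0$ of the water-filling equation
\begin{equation}\label{water}
\sum_{i\leq n}(a_i+\rho-\theta)_+=(N+1)\,\theta,\qquad\text{that is}\qquad
\theta=\max_{0\leq j\leq n}\ \frac{\sum_{i\leq j}(a_i+\rho)}{N+j+1}.
\end{equation}
We also set
$$
n_0:=\#\{i:a_i\geq0\},\qquad \hh:=\sum_{i\leq r}(a_i)_+,\qquad \rho_c:=\frac{\hh}{N+1}.
$$
For the linearisation of a flow along an SRB measure, $\hh$ is the Kolmogorov-Sinai entropy \cite{Y}.

$\bullet$~~The $i$-th eigenvalue of $Q_t$ has the almost sure exponent $-2(\theta-\rho-a_i)_+$; see Theorem~\ref{theo-spec}. Every direction with $a_i<\theta-\rho$ is therefore lost, even if it is unstable and perfectly observable. The level $\theta$ does not depend on the sensor.

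$\bullet$~~Measured against the ensemble covariance, the semigroup $\Ea_t$ has the exponent $\theta-\rho$ whenever $N\leq r$ or some direction is lost; see Theorem~\ref{theo-semi}. The same theorem locates its Euclidean exponent.

$\bullet$~~The filter is exponentially stable if $N\geq n_0$ and $\rho>\rho_c$. Under (S) its error is then tight, uniformly in time. Both thresholds are sharp for \emph{every} model with a zero exponent, which includes the linearisation of any flow along a non-trivial ergodic measure; see Theorem~\ref{theo-enkf}.

$\bullet$~~Adding $\tr(S_tQ_t)/(2N)$ to the inflation rate cancels the loss exactly. The covariance then has an explicit inverse Wishart law, and any further $\rho>0$ makes the filter stable; see Theorem~\ref{theo-feedback}.

The mechanism is as follows. Sampling noise removes variance from every direction at the common rate $\tr(S_tQ_t)/N$. Up to a constant factor this is the rate at which the filter acquires information \cite{MN}. Its time average is fixed by a determinant identity, in terms of the exponents of the directions that survive. Equation (\ref{water}) makes these two facts consistent.

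Our starting points are the inverse flow and the stochastic Liouville formula of \cite{BD}, which we extend to principal minors. Reading extinction rates from time averages is the idea of invasion rates in stochastic persistence \cite{HN}. The Mahalanobis error was used for ensemble filters in \cite{MT}.

We do not treat model noise, discrete time, or the boundary case $\rho=\rho_c$. Nonlinear signals are covered only in the small noise limit of Corollary~\ref{cor-nl}.

\subsubsection{Article Organisation}

Section~\ref{sec-statements} states the results on the Riccati diffusion, and Section~\ref{sec-enkf} states their consequences for ensemble filters. Section~\ref{sec-flows} contains the It\^o formulae and comparison estimates. The theorems are proved in Section~\ref{sec-proofs}. The Appendix deals with stationary coefficients.

\subsection{Some Basic Notation}

The letter $c$ denotes constants that do not depend on time and may change from line to line. We write $o(t)$ for a possibly random function with $o(t)/t\to0$ almost surely. In estimates involving times $s\leq t$, this function does not depend on $s$. We set $a_{r+1}=-\infty$ and $\max\emptyset=-\infty$.

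Let $V_t$ be the range of $Q_t$. The Mahalanobis seminorm and the associated operator norm are
$$
|x|_t:=(x'Q_t^\dagger x)^{1/2},\qquad \|\Ea_{s,t}\|_*:=\sup\left\{|\Ea_{s,t}x|_t\,:\,x\in V_s,\ |x|_s=1\right\}.
$$
For $x\in V_t$ and $y\in\RR^r$ we have
\begin{equation}\label{norms}
|y'x|\leq(y'Q_ty)^{1/2}|x|_t,\qquad |x|\leq\|Q_t\|^{1/2}|x|_t,\qquad |Q_ty|_t\leq\|Q_t\|^{1/2}|y| .
\end{equation}

We also define
$$
\sigma_t:=\frac1N\tr(S_tQ_t),\qquad \Lambda_{s,t}:=\int_s^t\sigma_u\,du,\qquad\Lambda_t:=\Lambda_{0,t}.
$$
Let $M$ be a continuous local martingale with $d\langle M\rangle_t\leq4\sigma_t\,dt$. The exponential supermartingale with parameter $\eta/2$ gives, for any $s\geq0$ and $x,\eta>0$,
\begin{equation}\label{expo}
\PP\left(M_t-M_s>x+\eta\Lambda_{s,t}\ \text{ for some }t\geq s\right)\leq e^{-\eta x/2}.
\end{equation}
In particular $\sup_t\left(|M_t|-\eta\Lambda_t\right)<\infty$ almost surely, for every $\eta>0$.

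\section{Formal Statement of the Main Results: Spectrum and Stability}\label{sec-statements}

In this section $Q_0$ is a fixed matrix of rank $n\geq1$. We say that it is in \emph{general position} if $V_0\cap{\rm span}(v_{n+1},\ldots,v_r)=\{0\}$.

\subsection{The Spectrum of the Riccati Diffusion}

\begin{theo}\label{theo-spec}
For any $N>0$ and $\rho\geq0$, equation (\ref{ric}) has a global weak solution, unique in law, and $V_t=\Phi_tV_0$. Assume (L) and (D), and let $Q_0$ be in general position. Then, almost surely,
\begin{equation}\label{spec}
\lim_{t\to\infty}\frac1t\int_0^t\tr(S_sQ_s)\,ds=2N\theta,\qquad
\lim_{t\to\infty}\frac1t\log\lambda_i(Q_t)=-2\,(\theta-\rho-a_i)_+\quad(i\leq n).
\end{equation}
More precisely, the basis in (L) can be chosen so that $V_0={\rm span}(v_1,\ldots,v_n)$. With $\ell_i(t):=e^{-a_it}\Phi_tv_i$ we then have
\begin{equation}\label{shape}
e^{-o(t)}\,\overline Q_t\leq Q_t\leq e^{o(t)}\,\overline Q_t,\qquad
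\overline Q_t:=\sum_{i\leq n}e^{-2(\theta-\rho-a_i)_+t}\,\ell_i(t)\,\ell_i(t)' .
\end{equation}
\end{theo}

The proof is given in Section~\ref{proof-spec}. As $N\to\infty$ the level $\theta$ tends to zero, and we recover the collapse rates known for the Kalman filter \cite{BGACGJ}.

\subsection{Contraction Properties of Exponential Semigroups}

Let $\underline\chi$ and $\overline\chi$ be the lower and upper limits of $t^{-1}\log\|\Ea_t\|$ as $t\to\infty$. The largest exponent that the ensemble misses or loses is
$$
a_\star:=\max\left\{a_j\,:\,j>n\ \text{ or }\ a_j<\theta-\rho\right\}.
$$

\begin{theo}\label{theo-semi}
Assume (L) and (D), and let $Q_0$ be in general position with $n\leq N$. The following hold almost surely.
\begin{itemize}
\item[(i)] We have $a_\star\leq\underline\chi\leq\overline\chi\leq\max(\theta-\rho,\,a_{n+1})$.
\item[(ii)] If $n=N$ or $a_n<\theta-\rho$, then $t^{-1}\log\|\Ea_t\|_*\to\theta-\rho$.
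\item[(iii)] If $n=N$, then $\underline\chi\geq\min(a_n,\theta-\rho)$. If in addition $a_n\geq\theta-\rho$, then $\underline\chi=\overline\chi=\max(\theta-\rho,\,a_{n+1})$.
\end{itemize}
\end{theo}

The proof is given in Section~\ref{proof-semi}. Neither theorem requires $\epsilon$ to be small.

\section{Ensemble Kalman-Bucy Filters}\label{sec-enkf}

Consider the signal and observation model
$$
d\mathscr X_t=A_t\mathscr X_t\,dt,\qquad d\mathscr Y_t=H_t\mathscr X_t\,dt+d\mathscr V_t,
$$
where $\mathscr V$ is a standard Brownian motion. A non-degenerate observation noise covariance can be absorbed into $H_t$.

\subsection{The Particle System}

Let $N\geq1$ be an integer. The inflated filter with perturbed observations is
\begin{equation}\label{enkf}
d\xi^i_t=A_t\xi^i_t\,dt+\rho\,(\xi^i_t-\overline\xi_t)\,dt+Q_tH_t'\left(d\mathscr Y_t-H_t\xi^i_t\,dt-d\mathscr V^i_t\right),\qquad 1\leq i\leq N+1 .
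\end{equation}
Here $\overline\xi_t$ is the sample mean and $Q_t=N^{-1}\sum_i(\xi^i_t-\overline\xi_t)(\xi^i_t-\overline\xi_t)'$. The $\mathscr V^i$ are standard Brownian motions, and the $\xi^i_0$ have a common non-degenerate Gaussian law. All of these, together with $\mathscr V$ and $\mathscr X_0$, are independent.

Let $O$ be an $(N+1)\times N$ matrix whose columns are orthonormal and have zero sum. Put $X_t=(\xi^1_t,\ldots,\xi_t^{N+1})\,O$ and $U_t=(\mathscr V^1_t,\ldots,\mathscr V_t^{N+1})\,O$. Then $U$ is a Brownian matrix, and
$$
Q_t=X_tX_t'/N,\qquad dX_t=(A_t+\rho I-Q_tS_t)X_t\,dt-Q_tH_t'\,dU_t .
$$
By It\^o's formula, $Q_t$ is a weak solution of (\ref{ric}); compare \cite{DT}. Almost surely $Q_0$ has rank $n=\min(N,r)$ and is in general position.

The estimation error $e_t:=\overline\xi_t-\mathscr X_t$ satisfies
\begin{equation}\label{error}
e_t=\Ea_te_0+\sqrt\beta\int_0^t\Ea_{s,t}\,Q_sH_s'\,dW_s,\qquad\beta=\frac{N+2}{N+1}.
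\end{equation}
The Brownian motion $W$ is a multiple of $\mathscr V-(N+1)^{-1}\sum_i\mathscr V^i$. The variables $\overline\xi_0$, $\mathscr X_0$, $W$ and $(Q_t)_{t\geq0}$ are independent, so the integral is defined conditionally on the path of $Q$.

\subsection{Ensemble Filtering Stability Properties}

\begin{theo}[Critical inflation]\label{theo-enkf}
Assume (L) and (D).
\begin{itemize}
\item[(i)] If $N<n_0$, then $\underline\chi\geq a_{N+1}\geq0$ almost surely, whatever the value of $\rho$.
\item[(ii)] If $N\geq n_0$ and $\rho>\rho_c$, then $\overline\chi<0$ almost surely. Under (S) we also have
$$
\lim_{K\to\infty}\ \sup_{t\geq0}\ \PP\left(|e_t|+|e_t|_t>K\right)=0 .
$$
\item[(iii)] If $N\geq n_0$ and $\rho<\rho_c$, then $\theta>\rho$. If moreover $N\leq r$ or $a_r\leq0$, then
$$
t^{-1}\log|e_t|_t\longrightarrow\theta-\rho\quad\text{in probability}.
$$
If some exponent vanishes, or if $N=n_0$, then $\underline\chi\geq0$ almost surely.
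\item[(iv)] In all cases, $\PP(|e_t|\geq e^{at})\to1$ for every $a<a_\star$.
\end{itemize}
\end{theo}

The proof is given in Section~\ref{proof-enkf}. Consider the filter without inflation, and let $a_k$ be the smallest positive exponent, with $k\leq N$. By (\ref{water}), this direction is lost exactly when
$$
N+1<\sum_{i\leq k}\left(\frac{a_i}{a_k}-1\right),
$$
and the error then diverges exponentially. For example, take $A={\rm diag}(1,a)$ with $a>0$, $H=I$ and $N\geq2$. This fully observed planar signal defeats every ensemble with $N+2<1/a$.

The threshold also governs nonlinear filters with accurate observations. Let $f$ and $g$ be $C^2$ functions, and let $\dot x_t=f(x_t)$ start from a compactly supported ergodic measure $\mu$ that is not a point mass. The observation is $d\mathscr Y_t=g(x_t)\,dt+\delta\,d\mathscr V_t$. In (\ref{enkf}) replace $A_t\xi$, $H_t\xi$ and $\mathscr V^i$ by $f(\xi)$, $g(\xi)$ and $\delta\mathscr V^i$. Replace $Q_tH_t'$ by $\delta^{-2}$ times the sample cross-covariance of $\xi$ and $g(\xi)$. Start the members at $x_0+\delta\xi^i_0$, and denote the error and the sample covariance by $e^\delta_t$ and $Q^\delta_t$.

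\begin{cor}\label{cor-nl}
Suppose that $(A_t,H_t)=(\nabla f(x_t),\nabla g(x_t))$ satisfies (S), and that $N\geq n_0$. Then
\begin{align*}
\rho>\rho_c\quad&\Longrightarrow\quad\lim_{K\to\infty}\ \sup_{t\geq0}\ \limsup_{\delta\to0}\ \PP\left(|e^\delta_t|>K\delta\right)=0,\\
\rho<\rho_c\quad&\Longrightarrow\quad\lim_{t\to\infty}\ \liminf_{\delta\to0}\ \PP\left((e^\delta_t)'(Q^\delta_t)^\dagger e^\delta_t>K\right)=1\quad\text{for every }K.
\end{align*}
\end{cor}

\begin{proof}
The variables $(\xi^i_t-x_t)/\delta$ solve a stochastic differential equation whose coefficients converge locally uniformly, as $\delta\to0$, to those of (\ref{enkf}) with $\mathscr X=0$. The limit equation is locally Lipschitz and does not explode. Hence $(e^\delta/\delta,Q^\delta/\delta^2)\to(e,Q)$ in probability on bounded time intervals, and the probability of explosion there tends to zero. Since $Q_t^\delta$ has rank at most $n$ and $Q_t$ has rank $n$, the rescaled Moore-Penrose inverses converge too. The direction $f(x_t)$ has exponent zero, so $a_r\leq0$. Now apply Theorem~\ref{theo-enkf}.
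\end{proof}

\subsection{Feedback Inflation}

The entropy $\hh$ is rarely known in advance. Consider instead (\ref{enkf}) with $\rho$ replaced by
\begin{equation}\label{feedback}
\rho_t:=\rho+\frac1{2N}\tr(S_tQ_t).
\end{equation}
We keep the constant $\rho$ in the definition of $\phi_t$ and in (D). Condition on the initial data, and write $Q_0=C_0q_0C_0'$ with $C_0\in\RR^{r\times n}$ and $q_0>0$. Put $\overline C_t=e^{\rho t}\Phi_tC_0$.

\begin{theo}\label{theo-feedback}
The filter with inflation (\ref{feedback}) is defined for all times and has the following properties.
\begin{itemize}
\item[(i)] Let $\mathcal B$ be a Brownian matrix with $N+n+2$ rows and $d$ columns, and let $Z_0'Z_0=q_0^{-1}$. As processes,
$$
Q_t\stackrel{law}{=}\overline C_t\,(Z_t'Z_t)^{-1}\,\overline C_t',\qquad Z_t=Z_0+\frac1{\sqrt N}\int_0^td\mathcal B_s\,H_s\overline C_s .
$$
\item[(ii)] Under (L) and (D), almost surely,
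$$
\overline\chi\leq\max(-\rho,\,a_{n+1}),\qquad \frac1t\int_0^t\rho_s\,ds\longrightarrow\rho+\frac1{N+1}\sum_{i\leq n}(a_i+\rho)_+ .
$$
\item[(iii)] Under (L) and (D), if $\rho=0$ and $N>r+2$, then
$$
\limsup_{T\to\infty}\frac1T\,\EE\int_0^T|H_te_t|^2\,dt\leq\frac{N}{N-r-2}\ 2\hh .
$$
For the Kalman-Bucy filter with a non-degenerate Gaussian prior, the corresponding limit is $2\hh$.
\end{itemize}
\end{theo}

The proof is given in Section~\ref{proof-feedback}. When $N\geq n_0$, every $\rho>0$ gives a stable filter, and the average inflation tends to $\rho_c$ as $\rho\to0$.

Part (i) also gives a stationary law in closed form. Suppose that $(A,H)$ is constant and observable, that $a_r+\rho>0$, and that $N\geq r$. The rows of $Z_t\overline C_t^{-1}$ then become centred with covariance $\mathscr P_\infty^{-1}/N$, where $\mathscr P_\infty>0$ solves $\Theta(\mathscr P_\infty)=0$. Thus $Q_t^{-1}$ converges in law to the Wishart distribution with this scale and $N+r+2$ degrees of freedom.

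\section{Matrix Riccati Diffusion Flows}\label{sec-flows}

In this section $\rho_t$ is either the constant $\rho$ or the feedback (\ref{feedback}). We use the rules $dB\,K\,dB=K'dt$ and $dB\,K\,dB'=\tr(K)I\,dt$ for a Brownian matrix $B$.

\subsection{Reduction to the Ensemble Subspace}

Let $C_0$ be any $(r\times n)$ matrix with range $V_0$, and set
$$
\Psi_t:=\exp\left(\int_0^t\rho_s\,ds\right)\Phi_t,\qquad C_t:=\Psi_tC_0,\qquad G_t:=H_tC_t .
$$

\begin{lem}\label{lem-red}
Any solution has the form $Q_t=C_tq_tC_t'$, where $q_t>0$ and
\begin{equation}\label{red}
dq_t=-q_tG_t'G_tq_t\,dt+N^{-1/2}\left(q_t^{1/2}\,dB_t\,G_tq_t+q_tG_t'\,dB_t'\,q_t^{1/2}\right)
\end{equation}
for an $(n\times d)$ Brownian matrix $B$. If $\rho_t=\rho$, a global solution exists and is unique in law.
\end{lem}

\begin{proof}
For any $y$, the process $y'\Psi_t^{-1}Q_t(\Psi_t^{-1})'y$ is a non-negative supermartingale. It therefore stays at zero when $y\perp V_0$. This gives the factorisation with $q_t\geq0$.

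While $q_t>0$, the matrix $O_t=q_t^{-1/2}C_t^\dagger Q_t^{1/2}$ has orthonormal rows, and (\ref{red}) holds with $dB=O_t\,d\Wa$. Formula (\ref{minor}) below is valid on this time interval. Together with (\ref{expo}), it shows that $\log\det q_t$ remains finite as long as $\Lambda_t$ does. Thus $q_t$ never becomes singular.

If $\rho_t=\rho$, then $G_t$ is deterministic and (\ref{red}) is locally Lipschitz on the positive definite matrices. Its solution cannot explode, because $\tr(q_t)$ is a non-negative supermartingale. Hence (\ref{red}) has a unique global strong solution. We recover (\ref{ric}) by taking $d\Wa=O_t'dB+(I-O_t'O_t)\,d\widetilde\Wa$ with an independent Brownian matrix $\widetilde\Wa$.
\end{proof}

Equation (\ref{red}) is the covariance equation of stochastic ensemble Kalman inversion \cite{BSWW}, with a forward operator that depends on time.

\subsection{Inverse Flows and Liouville Formulae}

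Let $q_t^{[j]}$ be the leading $(j\times j)$ block of $q_t$, and put $p_t:=e^{-\Lambda_t}q_t^{-1}$.

\begin{lem}\label{lem-ito}
We have
\begin{equation}\label{inverse}
dp_t=\frac{N+n+2}{N}\,e^{-\Lambda_t}G_t'G_t\,dt-\frac{e^{-\Lambda_t/2}}{\sqrt N}\left(p_t^{1/2}\,dB_t\,G_t+G_t'\,dB_t'\,p_t^{1/2}\right).
\end{equation}
For $1\leq j\leq n$ there is a process $0\leq\sigma^j_t\leq\sigma_t$, with $\sigma^n_t=\sigma_t$, such that
\begin{equation}\label{minor}
d\log\det q^{[j]}_t=-(N+j+1)\,\sigma^j_t\,dt+dM^j_t,\qquad d\langle M^j\rangle_t=4\sigma_t^j\,dt .
\end{equation}
Moreover $\Ea_{s,t}V_s=V_t$. For $0\neq x\in V_s$ there is a process $0\leq\sigma^x_t\leq\sigma_t$ such that
\begin{equation}\label{vector}
d\log|\Ea_{s,t}x|_t^2=\left[\sigma_t-2\rho_t-(N-n)\,\sigma^x_t\right]dt+dM^x_t,\qquad d\langle M^x\rangle_t=4\sigma^x_t\,dt .
\end{equation}
Here $M^j$ and $M^x$ are continuous local martingales.
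\end{lem}

\begin{proof}
We omit time indices. Put $dD=q^{-1/2}dB\,G+G'dB'q^{-1/2}$. Then
$$
d(q^{-1})=G'G\,dt-N^{-1/2}dD+N^{-1}dD\,q\,dD,\qquad dD\,q\,dD=\left[(n+2)\,G'G+\tr(GqG')\,q^{-1}\right]dt .
$$
Since $\tr(GqG')=N\sigma$, this proves (\ref{inverse}).

Let $Y$ consist of the first $j$ columns of the identity. The matrix $\pi=q^{1/2}Y(Y'qY)^{-1}Y'q^{1/2}$ is an orthogonal projection of rank $j$. Define $N\sigma^j=\tr(Gq^{1/2}\pi q^{1/2}G')$ and $dK=\pi\,dB\,Gq^{1/2}\pi$. It\^o's formula gives
$$
d\log\det q^{[j]}=-N\sigma^jdt+\frac{2}{\sqrt N}\tr(dK)-\frac1{2N}\tr\left[(dK+dK')^2\right].
$$
We have $(\tr dK)^2=\tr(dK\,dK)=N\sigma^jdt$ and $\tr(dK\,dK')=jN\sigma^jdt$. This proves (\ref{minor}).

Finally, $\Ea_{s,t}x=\Phi_tC_0\zeta_t$, where $\dot\zeta=-qG'G\zeta$. Hence $|\Ea_{s,t}x|_t^2=u_t\exp(-2\int_0^t\rho_v\,dv)$ with $u=\zeta'q^{-1}\zeta$. The formula for $d(q^{-1})$ yields
\begin{equation}\label{quad}
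du=\left[\sigma u-\left(1-\frac{n+2}{N}\right)|G\zeta|^2\right]dt-\frac2{\sqrt N}\,\zeta'q^{-1/2}\,dB\,G\zeta .
\end{equation}
Taking logarithms gives (\ref{vector}) with $\sigma^x=|G\zeta|^2/(Nu)\leq\sigma$.
\end{proof}

The case $j=n$ of (\ref{minor}) can be written as
\begin{equation}\label{liouville}
\log\det p_t=\log\det p_0+(N+1)\,\Lambda_t-M^n_t .
\end{equation}

\subsection{Comparison Estimates}

With $\overline C_t=e^{\rho t}\Phi_tC_0$, the deterministic flow is
\begin{equation}\label{det-flow}
\phi_t(Q_0)=\overline C_t\,\Ia_t^{-1}\,\overline C_t',\qquad \Ia_t:=q_0^{-1}+\int_0^t\overline C_s'S_s\overline C_s\,ds .
\end{equation}
It satisfies $\phi_t(Q_0)\leq(1+\|Q_0\|)\,\phi_t(I)$. The second assertion below is the under bias estimate of \cite{BD}, for time-dependent coefficients.

\begin{lem}\label{lem-comp}
Almost surely, as the integer $m$ tends to infinity,
\begin{equation}\label{interp}
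\sup_{m\leq t\leq m+1}\tr(Q_t)\leq\exp\left(o(m)+2\int_m^{m+1}\rho_u\,du\right)\tr(Q_m).
\end{equation}
If $\rho_t=\rho$, then $\EE(Q_t)\leq\phi_t(Q_0)$. If (D) also holds, then $\|Q_t\|\leq e^{o(t)}$.
\end{lem}

\begin{proof}
For $t\geq m$, the process $\tr(C_mq_tC_m')$ is a non-negative supermartingale that starts from $\tr(Q_m)$. It exceeds $m^2\tr(Q_m)$ with probability at most $m^{-2}$. The Borel-Cantelli lemma and the boundedness of $A_t$ give (\ref{interp}).

Now let $\rho_t=\rho$. Fix $T$ and $y\in\RR^n$, and put $w=\Ia_T^{-1}y$ and $y_t=\Ia_tw$. The drift of $y_t'q_ty_t$ is
$$
2(G_tw)'G_tq_ty_t-|G_tq_ty_t|^2\leq|G_tw|^2 .
$$
Localisation and Fatou's lemma give $\EE(y'q_Ty)\leq w'\Ia_Tw=y'\Ia_T^{-1}y$. The last assertion follows from Markov's inequality at integer times, the Borel-Cantelli lemma and (\ref{interp}).
\end{proof}

\begin{lem}\label{lem-two}
Let $n\leq N$, $m\geq0$, $x\geq1$ and $0<\eta\leq1$. Outside an event of probability at most $(n+1)e^{-\eta x/2}$ we have, for all $m\leq s\leq t$,
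$$
\log\|\Ea_{s,t}\|_*^2\leq c\,(x+\Lambda_{m,s})+(1+\eta)\,\Lambda_{m,t}-2\int_s^t\rho_u\,du .
$$
The constant $c$ depends only on $(n,N)$.
\end{lem}

\begin{proof}
Let $\mathcal Z_{s,t}$ be the transition matrix of $\dot\zeta=-qG'G\zeta$, and put $T_{s,t}=q_t^{-1/2}\mathcal Z_{s,t}\,q_s^{1/2}$. Then
$$
\|\Ea_{s,t}\|_*=\|T_{s,t}\|\exp\left(-\int_s^t\rho_u\,du\right),\qquad T_{s,t}=T_{m,t}\,T_{m,s}^{-1}.
$$
Apply (\ref{vector}) and (\ref{expo}) to each column of $T_{m,t}$. Outside an event of probability $ne^{-\eta x/2}$, this gives
$$
\|T_{m,t}\|^2\leq n\,e^{x+(1+\eta)\Lambda_{m,t}}\qquad\text{for all }t\geq m.
$$
We also have $\det\mathcal Z_{m,s}=e^{-N\Lambda_{m,s}}$. By (\ref{minor}) and (\ref{expo}), outside a further event of probability $e^{-\eta x/2}$,
$$
\log(\det T_{m,s})^2=(n+1-N)\,\Lambda_{m,s}-(M^n_s-M^n_m)\geq-x-N\Lambda_{m,s}.
$$
We conclude with the inequality $\|T^{-1}\|\leq\|T\|^{n-1}/|\det T|$.
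\end{proof}

\section{Proofs of the Main Theorems}\label{sec-proofs}

\subsection{Proof of Theorem~\ref{theo-spec}}\label{proof-spec}

The first assertion is Lemma~\ref{lem-red}.

By general position, $V_0$ has a basis $v_i+f_i$, $i\leq n$, with $f_i\in{\rm span}(v_{n+1},\ldots,v_r)$. Replace $v_i$ by $v_i+f_i$. The determinant of the basis is unchanged, and we still have $|\Phi_tv_i|\leq e^{a_it+o(t)}$. Hadamard's inequality then shows that (L) holds for the new basis. The matrix $L_t=(\ell_1(t),\ldots,\ell_r(t))$ has norm and determinant $e^{o(t)}$, so all its singular values are $e^{o(t)}$.

Take $C_0=(v_1,\ldots,v_n)$. Put $b_i=a_i+\rho$ and $b={\rm diag}(b_1,\ldots,b_n)$. If $\widetilde L_t$ denotes the first $n$ columns of $L_t$, then
\begin{equation}\label{factor}
C_t=\widetilde L_t\,e^{tb},\qquad Q_t=\widetilde L_t\,e^{tb}q_te^{tb}\,\widetilde L_t' .
\end{equation}

\emph{Lower bound on $\Lambda_t$.} By Lemma~\ref{lem-comp} and (\ref{factor}), we have $q_t(i,i)\leq e^{-2b_it+o(t)}$. Hadamard's inequality, (\ref{minor}) and (\ref{expo}) give, for any $j\leq n$ and $\eta>0$,
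$$
-(N+j+1+\eta)\,\Lambda_t-O(1)\leq\log\det q^{[j]}_t\leq-2t\sum_{i\leq j}b_i+o(t).
$$
The second formula in (\ref{water}) now implies that
\begin{equation}\label{lower}
\Lambda_t\geq2\theta t-o(t).
\end{equation}

\emph{Upper bound on $p_t$.} Fix $i\leq n$ and $\lambda>(b_i-\theta)_+$, and consider
$$
Y_t:=p_0(i,i)+\int_0^te^{-2\lambda s}\,dp_s(i,i).
$$
Integration by parts gives $Y_t\geq e^{-2\lambda t}p_t(i,i)\geq0$. By (\ref{inverse}), (\ref{factor}) and (\ref{lower}), the drift of $Y$ at time $s$ is non-negative and at most $e^{2(b_i-\theta-\lambda)s+o(s)}$. This is integrable on $[0,\infty[$.

The local martingale part of $Y$ is therefore bounded below along almost every path, and so it converges. Hence $Y$ is bounded. Letting $\lambda$ decrease to $(b_i-\theta)_+$, we obtain
\begin{equation}\label{diag}
p_t(i,i)\leq e^{2(b_i-\theta)_+t+o(t)}.
\end{equation}

\emph{Matching the bounds.} Combine (\ref{liouville}), Hadamard's inequality, (\ref{diag}) and (\ref{water}). For any $\eta>0$,
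$$
(N+1-\eta)\,\Lambda_t-O(1)\leq\log\det p_t\leq2t\sum_{i\leq n}(b_i-\theta)_++o(t)=2(N+1)\,\theta t+o(t).
$$
Together with (\ref{lower}), this gives $\Lambda_t=2\theta t+o(t)$, which is the first limit in (\ref{spec}). By (\ref{liouville}) it also gives $\log\det p_t=2(N+1)\theta t+o(t)$.

Put $\Delta_t={\rm diag}(e^{-(b_i-\theta)_+t})$. The positive definite matrix $\Delta_tp_t\Delta_t$ has trace at most $e^{o(t)}$ and determinant $e^{o(t)}$. All its eigenvalues are therefore $e^{o(t)}$. It follows that $q_t=e^{-\Lambda_t}p_t^{-1}$ lies between $e^{-2\theta t\pm o(t)}\Delta_t^2$.

Since $b_i-\theta-(b_i-\theta)_+=-(\theta-b_i)_+$, formula (\ref{factor}) yields (\ref{shape}). The second limit in (\ref{spec}) follows from the min-max principle. \qed

\subsection{Proof of Theorem~\ref{theo-semi}}\label{proof-semi}

We keep the basis of Section~\ref{proof-spec} and write $\gamma=\theta-\rho$.

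\emph{Upper bounds.} Apply Lemma~\ref{lem-two} at every integer $m$ with $x=x_0+\sqrt m$. Almost surely all these estimates hold for some finite $x_0$. Take $m=\lfloor s\rfloor$, use $\Lambda_t=2\theta t+o(t)$, and let $\eta$ tend to zero along a sequence. We find that
\begin{equation}\label{two}
\|\Ea_{s,t}\|_*\leq e^{\gamma(t-s)+o(t)}\qquad(0\leq s\leq t).
\end{equation}
Variation of constants gives
\begin{equation}\label{duhamel}
\Ea_{s,t}\Phi_sv_j=\Phi_tv_j-R^j_{s,t},\qquad R^j_{s,t}:=\int_s^t\Ea_{u,t}\,Q_uS_u\Phi_uv_j\,du\ \in V_t .
\end{equation}
By (\ref{norms}), (\ref{two}) and $\|Q_u\|\leq e^{o(u)}$, we have
\begin{equation}\label{rem}
|R^j_{s,t}|_t\leq e^{o(t)}\int_s^te^{\gamma(t-u)+a_ju}\,du .
\end{equation}
Use (\ref{two}) for $v_1,\ldots,v_n$, and use (\ref{duhamel}) and (\ref{rem}) for the other basis vectors. With (\ref{norms}), this proves $\overline\chi\leq\max(\gamma,a_{n+1})$.

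For $j>n$, Theorem~\ref{theo-spec} also gives
$$
|\Phi_tv_j|_t\leq\lambda_n(Q_t)^{-1/2}\,|\Phi_tv_j|\leq e^{[(\gamma-a_n)_++a_{n+1}]t+o(t)}.
$$
Consequently, for every $x\in\RR^r$,
\begin{equation}\label{both}
|\Ea_tx|+|\Ea_tx|_t\leq e^{\max(\gamma,\,a_{n+1})\,t+o(t)}\,|x| .
\end{equation}

\emph{Lower bounds.} Let $y_1(t),\ldots,y_r(t)$ be the basis dual to $\Phi_tv_1,\ldots,\Phi_tv_r$. Then $|y_j(t)|\leq e^{-a_jt+o(t)}$. If $j>n$, then $y_j(t)$ is orthogonal to $V_t$, and (\ref{duhamel}) gives $y_j(t)'\Ea_tv_j=1$. Hence $\underline\chi\geq a_j$.

Now let $j\leq n$ with $a_j<\gamma$. By (\ref{shape}),
\begin{equation}\label{dual}
y_j(t)'Q_t\,y_j(t)\leq e^{-2\gamma t+o(t)}.
\end{equation}
Fix $\delta\in\,]0,1[$ and take $s=\delta t$. By (\ref{norms}), (\ref{rem}) and (\ref{dual}),
$$
|y_j(t)'R^j_{s,t}|\leq e^{-(\gamma-a_j)\delta t+o(t)}\longrightarrow0 .
$$
The vector $x_s:=\Ea_s^{-1}\Phi_sv_j\in V_0$ therefore satisfies $y_j(t)'\Ea_tx_s\to1$.

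We have $\det\Ea_s=e^{-N\Lambda_s}\det\Phi_s$. Together with (\ref{both}), this gives $|x_s|\leq e^{cs}$ for large $s$, with $c$ independent of $\delta$. Using the bound on $|y_j(t)|$ for the first inequality below, and (\ref{norms}) with (\ref{dual}) for the second, we get
$$
\|\Ea_t\|\geq e^{(a_j-c\delta)t-o(t)},\qquad\|\Ea_t\|_*\geq e^{(\gamma-c\delta)t-o(t)}.
$$
Letting $\delta\to0$ proves (i). It also proves (ii) when $a_n<\gamma$.

If $n=N$, then (\ref{vector}) gives $\log|\Ea_tx|_t^2=2\gamma t+o(t)$ for any non-zero $x\in V_0$. This completes (ii). Part (iii) follows from $|\Ea_tx|^2\geq\lambda_n(Q_t)\,|\Ea_tx|_t^2$, from (\ref{spec}) and from (i). \qed

\subsection{Proof of Theorem~\ref{theo-enkf}}\label{proof-enkf}

We apply Theorem~\ref{theo-semi} conditionally on $Q_0$. Part (i) is immediate.

If $N\geq n_0$, then $a_{n+1}<0$ and $\sum_{i\leq n}(a_i)_+=\hh$. The function $\vartheta\mapsto\sum_{i\leq n}(a_i+\rho-\vartheta)_+-(N+1)\vartheta$ is strictly decreasing and vanishes at $\theta$. At $\vartheta=\rho$ it equals $(N+1)(\rho_c-\rho)$. Thus $\theta-\rho$ has the sign of $\rho_c-\rho$. The assertions about $\underline\chi$ and $\overline\chi$ in (ii) and (iii) now follow from Theorem~\ref{theo-semi}.

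\emph{Growth of the error.} The Gaussian vector $\overline\xi_0$ is independent of everything else in (\ref{error}). For $K_t=I$ or $K_t=(Q_t^\dagger)^{1/2}$, this gives
$$
\PP\left(|K_te_t|\leq\delta\,\|K_t\Ea_t\|\right)\leq c\,\delta\qquad(\delta>0).
$$
The first choice proves (iv). For the second, note that $\|K_t\Ea_t\|\geq\|Q_0\|^{-1/2}\|\Ea_t\|_*$. In case (iii), the hypothesis $N\leq r$ or $a_r\leq0$ implies $n=N$ or $a_n<\theta-\rho$. Theorem~\ref{theo-semi}(ii) then gives the lower bound on $|e_t|_t$.

Let $J_t$ be the stochastic integral in (\ref{error}). It belongs to $V_t$, and
\begin{equation}\label{noise}
\EE\left(|J_t|_t^2\,\middle|\,Q,A,H\right)\leq N\int_0^t\|\Ea_{s,t}\|_*^2\,\sigma_s\,ds .
\end{equation}
The upper bound in (iii) follows from (\ref{two}), (\ref{both}) and (\ref{noise}).

\emph{Tightness.} Assume (S) and $\rho>\rho_c$, and choose $\theta<\theta_1<\theta_2<\rho$. By (\ref{both}), $\Ea_te_0$ tends to zero in both norms. By Lemmas~\ref{lem-comp} and~\ref{lem-stat}, the family $(Q_t)$ is tight. In view of (\ref{norms}), it suffices to show that the right side of (\ref{noise}) is tight.

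Define
\begin{equation}\label{gram}
\Gamma_{s,t}:=\int_s^te^{2(\rho-\theta_2)(u-s)}\,\Phi_{s,u}'\Phi_{s,u}\,du,\qquad D_{s,t}:=\sum_{i\leq n}\log\left(1+\lambda_i(\Gamma_{s,t})\right).
\end{equation}
Lemma~\ref{lem-stat} provides variables $Z_m\geq1$, depending only on the coefficients and on $Q_0$, such that
\begin{equation}\label{Z}
\log\tr\phi_m(Q_0)\leq Z_m,\qquad D_{m,t}\leq Z_m+2(N+1)\,\theta_1\,(t-m).
\end{equation}
For each $\eta>0$, the family $\max_{m\leq t}[Z_m-\eta(t-m)]$, indexed by $t$, is tight.

Condition on the coefficients and on $Q_0$. Fix $t$ and an integer $m\leq t$, and let
$$
\tau_m:=\inf\left\{u\geq m\,:\,\Lambda_{m,u}<2\theta_2\,(u-m-1)\right\}.
$$
Restart the construction of Section~\ref{sec-flows} at time $m$, with $C_mC_m'=Q_m$ and $p_m=I$. By (\ref{inverse}), the conditional mean of $p_{t\wedge\tau_m}$ given the past at time $m$ is at most
$$
P:=I+c\,C_m'\Gamma_{m,t}C_m,\qquad\text{and}\qquad\log\det P\leq n\log(1+c\|Q_m\|)+D_{m,t}.
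$$
Let $x\geq1$ and $0<\eta\leq1$. Each of the following three inequalities fails with probability at most $e^{-\eta x/2}$:
$$
\det p_{t\wedge\tau_m}\leq e^{nx}\det P,\qquad \|Q_m\|\leq e^{x+Z_m},\qquad
\log\det p_{t\wedge\tau_m}\geq(N+1-\eta)\,\Lambda_{m,t\wedge\tau_m}-x .
$$
The first is Markov's inequality for $\tr(P^{-1}p_{t\wedge\tau_m})/n$, combined with the arithmetic-geometric mean inequality. The second follows from Lemma~\ref{lem-comp}. The third follows from (\ref{liouville}) and (\ref{expo}). Together they give
\begin{equation}\label{window}
(N+1-\eta)\,\Lambda_{m,t\wedge\tau_m}\leq c\,(x+Z_m)+2(N+1)\,\theta_1\,(t-m),
\end{equation}
with $c$ independent of $\eta$. Since $\tau_m\geq m+1$, the same argument with $m+1$ in place of $t$ gives $\Lambda_{m,m+1}\leq c\,(x+Z_m)$.

Take $x=x_m:=x_0+\eta(t-m)$. Consider the event on which, for all integers $m\leq t$, we have $Z_m\leq x_m$, the last two estimates hold, and Lemma~\ref{lem-two} holds. By a union bound, its probability tends to one as $x_0\to\infty$, uniformly in $t$. If $\eta$ is small enough, then on this event
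\begin{equation}\label{window2}
\Lambda_{m,t\wedge\tau_m}\leq c\,x_0+2\theta_2\,(t-m),\qquad\Lambda_{m,m+1}\leq c\,x_m .
\end{equation}

Let $m_*$ minimise $\Lambda_m-2\theta_2m$ over the integers in $[0,t]$. For $m_*\leq u\leq t$ we have $\Lambda_{m_*,u}\geq2\theta_2(\lfloor u\rfloor-m_*)$, so $\tau_{m_*}\geq t$. Apply (\ref{window2}) at $m_*$ and use minimality again. This gives
$$
\Lambda_{m,t}\leq c\,x_0+2\theta_2\,(t-m)\qquad\text{for every integer }m\leq t .
$$
Lemma~\ref{lem-two} now shows that, for $s\leq t$ and $m=\lfloor s\rfloor$,
$$
\log\|\Ea_{s,t}\|_*^2\leq c\,x_0-(2\rho-2\theta_2-c\eta)(t-m).
$$
For small $\eta$, the right side of (\ref{noise}) is therefore at most $Ne^{cx_0}\sum_{m\leq t}e^{-(\rho-\theta_2)(t-m)}\,c\,x_m$. This bound is finite uniformly in $t$. \qed

\subsection{Proof of Theorem~\ref{theo-feedback}}\label{proof-feedback}

With the feedback (\ref{feedback}) we have $C_t=e^{\Lambda_t/2}\overline C_t$. Hence $Q_t=\overline C_tp_t^{-1}\overline C_t'$. With $\overline G_t=H_t\overline C_t$, equation (\ref{inverse}) becomes
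$$
dp_t=\frac{N+n+2}N\,\overline G_t'\overline G_t\,dt-N^{-1/2}\left(p_t^{1/2}\,dB_t\,\overline G_t+\overline G_t'\,dB_t'\,p_t^{1/2}\right).
$$
This is a Wishart equation \cite{Bru} with deterministic coefficients. They are locally Lipschitz on the positive definite matrices and grow at most linearly. By (\ref{liouville}) and (\ref{expo}), $\det p_t$ is bounded away from zero along almost every path. The solution is therefore global and unique in law. It\^o's formula shows that $Z_t'Z_t$ is a weak solution, which proves (i).

For (ii), use the basis of Section~\ref{proof-spec} and put $T_m=Z_m\Ia_m^{-1/2}$. For a unit vector $y$, the vector $T_my$ is Gaussian in $\RR^{N+n+2}$. Its covariance is $vI$ and its mean has squared norm $1-Nv$, for some $0\leq v\leq1/N$. Either $v\geq1/(2N)$ or the mean has norm at least $1/\sqrt2$. In both cases $\PP(|T_my|\leq\delta)\leq c\,\delta^{N+n+2}$, so $\EE|T_my|^{-n}\leq c$.

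The average of $|T_my|^{-n}$ over the unit sphere equals $\det(T_m'T_m)^{-1/2}$. This variable and $\tr(T_m'T_m)$ thus have bounded means. By the Borel-Cantelli lemma,
$$
e^{-o(m)}\,\Ia_m\leq p_m\leq e^{o(m)}\,\Ia_m .
$$
In particular $\|Q_m\|\leq e^{o(m)}$, by (D) and (\ref{det-flow}).

Condition (D) also gives $\Ia_t\geq e^{-o(t)}e^{2tb}$. Moreover $\Ia_t\geq q_0^{-1}$ and $\Ia_t(i,i)\leq e^{2(b_i)_+t+o(t)}$. Therefore
\begin{equation}\label{info}
\log\det\Ia_t=2t\sum_{i\leq n}(b_i)_++o(t).
\end{equation}
By (\ref{liouville}) and the monotonicity of $\Lambda_t$, we get $(N+1)\Lambda_t=2t\sum_{i\leq n}(b_i)_++o(t)$. This is the limit stated in (ii).

Estimate (\ref{interp}) now gives $\|Q_t\|\leq e^{o(t)}$ for all $t$. Since $2\int_s^t\rho_u\,du=2\rho(t-s)+\Lambda_{s,t}$, Lemma~\ref{lem-two} gives (\ref{two}) with $\gamma=-\rho$. The bound on $\overline\chi$ follows from (\ref{duhamel}) and (\ref{rem}) as before.

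For (iii) we have $n=r$ and $2\rho_t=\sigma_t$. By (\ref{quad}) and (\ref{error}), the non-negative process $|e_t|_t^2$ has drift
$$
-\left(1-\frac{r+2}N\right)|H_te_t|^2+\beta N\sigma_t .
$$
Localisation, Jensen's inequality and (\ref{liouville}) give $(N+1)\,\EE(\Lambda_T)\leq\log\det\Ia_T+c$. Since $\beta N\leq N+1$, estimate (\ref{info}) yields
$$
\left(1-\frac{r+2}N\right)\EE\int_0^T|H_te_t|^2\,dt\leq|e_0|_0^2+2\hh T+o(T).
$$
For the Kalman-Bucy filter, the same expectation equals $\int_0^T\tr(S_t\phi_t)\,dt=\log\det\Ia_T-\log\det\Ia_0$. By (\ref{info}), this is $2\hh T+o(T)$. \qed

\appendix
\section{Appendix}

\begin{lem}\label{lem-stat}
Under (S), conditions (L) and (D) hold almost surely, with deterministic exponents. For $\theta<\theta_1<\theta_2$ there are variables $Z_m\geq1$ satisfying (\ref{Z}), such that the family $\max_{m\leq t}[Z_m-\eta(t-m)]$ is tight for each $\eta>0$. The family $(\phi_t(Q_0))_{t\geq0}$ is tight.
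\end{lem}

\begin{proof}
Condition (L) is the multiplicative ergodic theorem for a bounded generator \cite{Arnold}.

We use the following observation. Let $Y_t\geq0$ be a finite stationary ergodic process. Suppose that $Y_t\leq Y_s+c(1+t-s)$ for all $s\leq t$, or that $Y_s\leq Y_t+c(1+t-s)$ for all $s\leq t$. Choose $K$ with $\PP(Y_0\leq K)>0$. By the ergodic theorem, the set $\{u:Y_u\leq K\}$ has points within distance $o(|t|)$ on both sides of $t$. Hence $Y_t=o(|t|)$ as $|t|\to\infty$. The process $\sup_{s\leq t}[Y_s-\eta(t-s)]$ is then finite and stationary, and therefore tight.

Choose $\delta>0$ such that the Gramian in (S) is at least $\delta I$ with positive probability. Let $g_t$ be the last time $s\leq t$ at which the Gramian over $[s-T,s]$ is at least $\delta I$. If $g_t\geq T$, then (\ref{det-flow}) gives $\phi_{g_t}(Q_0)\leq c\,I$. In all cases $\|\phi_t\|\leq e^{c(t-s)}\|\phi_s\|$ for $0\leq s\leq t$. Therefore
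$$
\log\tr\phi_t(Q_0)\leq c+\log(1+\|Q_0\|)+Y^1_t,\qquad Y^1_t:=c\,(t-g_t).
$$
The observation applies to $Y^1$. This proves (D) and the tightness of $\phi_t(Q_0)$.

By (L), the $i$-th diagonal entry of $\Gamma_{0,t}$ in the basis $(v_i)$ is at most $e^{2(a_i+\rho-\theta_2)_+t+o(t)}$. With (\ref{water}), this gives $D_{0,t}\leq2(N+1)\theta t+o(t)$. Hence
$$
Y^2_s:=\sup_{t\geq s}\left[D_{s,t}-2(N+1)\,\theta_1\,(t-s)\right]
$$
is finite and stationary. For $s\leq u\leq t$ we have
$$
\Gamma_{s,t}=\Gamma_{s,u}+e^{2(\rho-\theta_2)(u-s)}\,\Phi_{s,u}'\Gamma_{u,t}\Phi_{s,u}.
$$
Since the coefficients are bounded, it follows that $Y^2_s\leq Y^2_u+c(1+u-s)$. The observation applies to $Y^2$ as well. We take $Z_m=1+c+\log(1+\|Q_0\|)+Y^1_m+Y^2_m$.
\end{proof}

\end{document}
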